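\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\scal}[1]{\langle #1\rangle}

\title{Quartic tails for the $\Phi^4_3$ measure\\ by scaling and comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer and Steele that the $\Phi^4_3$ measure has
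quartic exponential tails, uniformly in the volume. Besides the local solution theory of the
$\Phi^4_3$ equation, it uses only scaling, the comparison principle and elementary properties of
white noise. It needs no tilted equation, no lattice approximation, no ergodicity and no
previously known a priori bound.
\end{abstract}

\section{Introduction}

The $\Phi^4_3$ measure is one of the basic examples of constructive quantum field theory. It was
first built by phase cell and cluster expansions \cite{GJ73,FO76,MS76}, and more recently by
stochastic quantisation \cite{MW17,MW20,GH21} and by a variational method \cite{BG20}. Its formal
action contains the term $\int\Phi^4$, so one expects a spatial average of the field to exceed
a large value $\lambda$ with probability at most $\exp(-c\lambda^4)$. This was proved by Hairer
and Steele \cite{HS22}. The purpose of this article is to give a simpler proof.

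As in \cite{HS22}, the $\Phi^4_3$ measure $\mu_M$ on the torus $\T_M=(\R/M\Z)^3$ is defined as the
invariant measure of the equation
\begin{equation}\label{e:Phi}
\partial_t\Phi=\Delta\Phi+\infty\,\Phi-\Phi^3+\xi\;,\qquad
\Phi(0)=\Phi_0\in C^{-\frac12-\kappa}(\T_M)\;,\tag{$\Phi^4_3$}
\end{equation}
where $\xi$ is space-time white noise and $\kappa>0$ is small. The solution of \eqref{e:Phi} is
by definition \cite{Hai14} the limit in probability, as $\delta\to0$, of the solutions to
\begin{equation}\label{e:moll}
\partial_t\Phi_\delta=\Delta\Phi_\delta+C^{(\delta)}\Phi_\delta-\Phi_\delta^3+\xi_\delta\;,
\qquad C^{(\delta)}=m+3C_1^{(\delta)}-9C_2^{(\delta)}\;.
\end{equation}
Here $\xi_\delta$ is the convolution of $\xi$ with a fixed smooth, even, compactly supported
mollifier at parabolic scale $\delta$. The renormalisation constants are the same for all $M$ and
have the form
\begin{equation}\label{e:const}
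C_1^{(\delta)}=a_1\delta^{-1}+b_1+o(1)\;,\qquad C_2^{(\delta)}=a_2|\log\delta|+b_2+o(1)\;.
\end{equation}
The parameter $m\in\R$ is arbitrary and is fixed from now on. We view distributions on $\T_M$ as
periodic distributions on $\R^3$. The following statement contains \cite[Thm~1.1]{HS22}.

\begin{theorem}\label{t:main}
For every smooth compactly supported $\psi\colon\R^3\to\R$ there exists $\beta>0$ such that, for
all $M\ge1$,
\[
\int\exp\Big(\frac\beta4\scal{\Phi,\psi}^4\Big)\,\mu_M(d\Phi)\le2\;.
\]
\end{theorem}

The a priori bounds of Moinat and Weber \cite{MW20} and of Gubinelli and Hofmanov\'a \cite{GH21}
had given stretched exponential moments of any order below $1$. To reach order $4$, Hairer and
Steele tilt $\mu_M$ by a truncation of the above integrand and regard the result as the invariant
measure of a second singular SPDE, with a non-local drift. They develop a solution theory for that
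equation, identify its invariant measure through lattice approximation and Harris' theorem, and
adapt the proof of \cite{MW20} to it. For the fractional model, Duch, Gubinelli and Rinaldi
\cite{DGR23} perform the tilt directly on the lattice. This shortens the identification, but still
requires a priori bounds for the tilted equation.

We work only with \eqref{e:Phi}, and obtain the exponent as $4=1+3$. The change of variables
$\Phi\mapsto\ell\,\Phi(\ell^2t,\ell x)$ preserves the deterministic equation and multiplies the
noise by $\sqrt\ell$. On a box of small side $\ell$, the damping therefore keeps the field below
$\ell^{-1}$, up to a Gaussian part living on scales below $\ell$, unless the noise near the box
realises an event of probability $\exp(-c\ell^{-1})$. For a spatial average to be much larger than
$\ell^{-1}$, this should happen in about $\ell^{-3}$ boxes. By independence, the probability of
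that is $\exp(-c\ell^{-4})$. Higher peaks in fewer boxes are excluded by the same count at finer
scales.

The argument also gives the following bound, which is stated as \cite[Thm~1.2]{HS22}.

\begin{theorem}\label{t:Sobolev}
For every $s>\frac12$ there exists $\beta>0$ such that
$\exp\big(\frac\beta4\|\Phi\|_{H^{-s}(\T_1)}^4\big)\in L^1(\mu_1)$.
\end{theorem}

\begin{remark}
Several of the ideas have precedents. Our estimate for a single box, Proposition~\ref{p:local}, is
a probabilistic relative of \cite[Thm~2.1]{MW20}, where the solution is bounded in terms of the
nearby noise alone, with the help of the maximum principle. Rescaling to a regime of negligible
noise is the basis of the a priori bounds of Chevyrev and Gubinelli \cite{CG25}, and our induction
over scales is akin to the doubling argument of \cite{PQS07}. Choosing a cutoff according to the
size of the deviation goes back to Nelson \cite{Nel66}, and splitting a finitely dependent family
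into independent ones to Hoeffding \cite{Hoe63}. No result of these papers is used. What we add is
a proof of the local estimate by comparison with a single small-noise solution, and the
observation that this estimate already implies quartic tails.
\end{remark}

\subsubsection*{Notation and Conventions}

For $z=(t,x)\in\R^{1+3}$ we write $\ell\cdot z=(\ell^2t,\ell x)$ and $\|z\|=|t|^{1/2}\vee|x|$,
where $|x|=\max_i|x_i|$. The norm of $L^p(\P)$ is $\|\cdot\|_p$. We denote by $\CF(x,r)$ the
completed $\sigma$-algebra generated by the restriction of $\xi$ to $\R\times\{x':|x'-x|<r\}$.
Positive constants $c$, $C$, and those implicit in $\lesssim$, may change from line to line. They
never depend on $M$, on $\Phi_0$, on $p$, or on the scale and location under consideration.

\subsection{Article Structure}

In Section~\ref{s:proof} we state the local estimate and deduce both theorems from it.
Section~\ref{s:theory} recalls the local solution theory, which is the only result on singular
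SPDEs that we use. The local estimate is proved in Section~\ref{s:bounds}.

\section{Proof of Theorems~\ref{t:main} and~\ref{t:Sobolev}}\label{s:proof}

Fix $M\ge1$ and a deterministic $\Phi_0$ for which the solution $\Phi$ almost surely exists up to
time $2$. Since $\mu_M$ is invariant, $\mu_M$-almost every $\Phi_0$ has this property, and it
suffices to bound $\Phi(1)$ uniformly over $M$ and $\Phi_0$.

Let $K$ be the truncated heat kernel of \cite[Sec.~2.3]{HW15}. It is supported in
$\{\|z\|\le1\}$, is smooth away from the origin, and equals the heat kernel near the origin. Set
$K^\ell(z)=\ell^{-3}K(\ell^{-1}\cdot z)$, and similarly for other kernels. The heat kernel is
invariant under this rescaling, so $K-K^\ell$ is smooth. For a ratio $\theta\in(0,1)$ to be chosen
later, let $\ell_n=\theta^n$, $G=K-K^\theta$ and
\[
X_n=K^{\ell_n}*\xi\;,\qquad v_n=\Phi-X_n\;,\qquad Y_n=v_{n+1}-v_n=G^{\ell_n}*\xi\;.
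\]
The fields $X_n$ and $Y_n$ are centred Gaussian. For $\ell_n\le\frac12$ and $f\in L^2(\T_M)$,
Young's inequality and scaling give
\begin{equation}\label{e:var}
\begin{aligned}
\E\scal{X_n(1),f}^2&\le\|f\|_{L^2}^2\int\|K^{\ell_n}(t,\cdot)\|_{L^1}^2\,dt
\lesssim\ell_n^2\|f\|_{L^2}^2\;,\\
\E\,Y_n(z)^2&=\ell_n^{-1}\|G\|_{L^2}^2\;,
\end{aligned}
\end{equation}
where the pairing is taken on the torus. The $v_n$ are continuous functions on $(0,2]\times\R^3$,
see \eqref{e:conv} below. White noise almost surely has local parabolic H\"older regularity
$-\frac{11}4$, so $\ell_n^{3/4}Y_n$ is locally bounded uniformly in $n$. Writing
$v_n=v_0+\sum_{k<n}Y_k$, we conclude that almost surely
\begin{equation}\label{e:base}
\ell_nv_n\to0\quad\text{locally uniformly on }(0,2]\times\R^3\;.
\end{equation}
We need no rate in \eqref{e:base}, and no uniformity in $M$ or $\Phi_0$. The quantitative input is
the following local estimate, proved in Section~\ref{s:bounds}.

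\begin{proposition}\label{p:local}
There exist $\theta\in(0,1)$, $R\ge1$ and $n_0$ with $R\ell_{n_0}\le\frac14$, all independent of
$M$ and $\Phi_0$, with the following property. For every $n\ge n_0$ and $x\in\R^3$ there is an
event $E_n(x)\in\CF(x,R\ell_n)$ such that
\[
\P(E_n(x))\le Ce^{-c/\ell_n}\;,\qquad
|v_n(1,x)|\le\ell_n^{-1}\quad\text{almost surely outside }E_n(x)\;.
\]
\end{proposition}

For the rest of this section, all fields are evaluated at time $1$.

\begin{lemma}\label{l:L2}
For every cube $A\subset\R^3$ of side $\frac12$ parallel to the axes, every $n\ge n_0$ and every
$p\ge1$,
\[
\big\|\,\|v_n\|_{L^2(A)}\big\|_p\lesssim\ell_n^{-1}+\sqrt p\,\ell_n\;.
\]
\end{lemma}

\begin{proof}
Given $x$, let $j\ge n$ be the first index with $|v_j(x)|\le\ell_j^{-1}$. It is finite by
\eqref{e:base}. Since $v_n=v_j-\sum_{n\le k<j}Y_k$, we have the pointwise bound
\[
|v_n|\le\ell_n^{-1}+\sum_{k\ge n}H_k\;,\qquad
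H_k=\one_{\{|v_k|>\ell_k^{-1}\}}\big(\ell_{k+1}^{-1}+|Y_k|\big)\;.
\]
(If $j>n$, the term $\ell_j^{-1}$ is contained in $H_{j-1}$.) As
$\sum_{k\ge n}\ell_k\lesssim\ell_n$, it is enough to show that
\begin{equation}\label{e:Hk}
\Big\|\int_AH_k^2\Big\|_p\lesssim p\,\ell_k^2\;.
\end{equation}

Write $\ell=\ell_k$. By Proposition~\ref{p:local}, for each $x$ we almost surely have
\[
\ell H_k(x)^2\le W(x):=2\,\one_{E_k(x)}\big(\theta^{-2}\ell^{-1}+\ell\,Y_k(x)^2\big)\;,
\]
and $W(x)$ is $\CF(x,R\ell)$-measurable. By \eqref{e:var}, the Gaussian variable
$\sqrt\ell\,Y_k(x)$ has a fixed variance. For a small enough constant $\gamma>0$, the
Cauchy--Schwarz inequality thus gives
\[
\E e^{\gamma W(x)}
\le1+e^{2\gamma\theta^{-2}/\ell}\,\P(E_k(x))^{1/2}\big(\E e^{4\gamma\ell Y_k(x)^2}\big)^{1/2}
\le1+Ce^{-c/\ell}\le1+C\ell^3\;.
\]
Let $L=2R\ell\le\frac12$ and, for $y\in[0,L)^3$, let $A_y=A\cap(y+L\Z^3)$. This set has at most
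$L^{-3}$ points. The open cubes of side $L$ centred at these points are disjoint in $\T_M$, because
$\frac12+L\le M$. The variables $(W(x))_{x\in A_y}$ are therefore independent, and
\[
\E\exp\Big(\gamma\sum_{x\in A_y}W(x)\Big)\le(1+C\ell^3)^{L^{-3}}\le C\;.
\]
Hence $\|\sum_{x\in A_y}W(x)\|_p\lesssim p$. By Minkowski's inequality,
\[
\ell\,\Big\|\int_AH_k^2\Big\|_p
\le\int_{[0,L)^3}\Big\|\sum_{x\in A_y}\ell H_k(x)^2\Big\|_p\,dy\lesssim p\,L^3\;,
\]
which is \eqref{e:Hk}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $\psi$ as a finite sum of smooth functions, each supported in a cube of side $\frac12$.
Since $\Phi=X_n+v_n$, Lemma~\ref{l:L2} and \eqref{e:var} show that, for all $n\ge n_0$ and
$p\ge1$,
\[
\|\scal{\Phi,\psi}\|_p\lesssim_\psi\ell_n^{-1}+\sqrt p\,\ell_n\;.
\]
Take the smallest $n\ge n_0$ with $\ell_n\le p^{-1/4}$. Then also $\ell_n\gtrsim p^{-1/4}$, so that
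$\|\scal{\Phi,\psi}\|_p\le C_\psi\,p^{1/4}$. Using $j^j\le e^jj!$, we obtain
\[
\E\exp\Big(\frac\beta4\scal{\Phi,\psi}^4\Big)
\le\sum_{j\ge0}\frac{(\beta C_\psi^4j)^j}{j!}\le\sum_{j\ge0}(e\beta C_\psi^4)^j\le2
\]
as soon as $2e\beta C_\psi^4\le1$. It remains to integrate over $\Phi_0$ with respect to $\mu_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Sobolev}]
We may assume that $s<\frac32$. By \eqref{e:var}, for $k\ge n_0$ each Fourier coefficient of
$Y_k=X_k-X_{k+1}$ has variance $O(\ell_k^2)$, while $\E\|Y_k\|_{L^2}^2\lesssim\ell_k^{-1}$. Using
the first bound for frequencies below $\ell_k^{-1}$ and the second for the others gives
$\E\|Y_k\|_{H^{-s}}^2\lesssim\ell_k^{2s-1}$. Hence $X_n=\sum_{k\ge n}Y_k$ satisfies
$\E\|X_n\|_{H^{-s}}\lesssim1$. Gaussian concentration and \eqref{e:var} improve this to
$\|\,\|X_n\|_{H^{-s}}\|_p\lesssim1+\sqrt p\,\ell_n$. Together with Lemma~\ref{l:L2}, this yields
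$\|\,\|\Phi\|_{H^{-s}}\|_p\lesssim\ell_n^{-1}+\sqrt p\,\ell_n$, and we conclude as before.
\end{proof}

\section{The Local Solution Theory}\label{s:theory}

The construction of solutions to \eqref{e:Phi} in \cite{Hai14} expresses them as a continuous
function of a \emph{model}, a finite collection of polynomials in the noise. We recall it in the
setting of Hairer and Weber \cite{HW15}, where the strength of the noise is a parameter.

\begin{theorem}[\cite{Hai14,HW15}]\label{t:theory}
Fix a torus $\T_M$ and $u_0\in C^{-\frac12-\kappa}(\T_M)$. There exist a metric space
$\mathscr M$, elements $Z(h,c_1,c_2)\in\mathscr M$ indexed by smooth functions $h$ on
$\R\times\T_M$ and by $c_1,c_2\in\R$, an open set $\CO\subset\R\times\mathscr M$, and a map
\[
\CW\colon\CO\to C\big((0,2]\times\T_M\big)\;,
\]
continuous for the topology of locally uniform convergence, such that the following hold.
\begin{enumerate}
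\item[(i)] If $Z=Z(h,c_1,c_2)$ and $m'\in\R$, then $(m',Z)\in\CO$, and $u=K*h+\CW(m',Z)$ is the
classical solution of
\[
\partial_tu=\Delta u+(m'+3c_1-9c_2)u-u^3+h\;,\qquad u(0)=u_0\;.
\]
\item[(ii)] For every $\ell>0$, the models
$Z\big(\sqrt\ell\,\xi_\delta,\ell C_1^{(\delta)},\ell^2C_2^{(\delta)}\big)$ converge in
probability, as $\delta\to0$, to a limit $Z_\ell$.
\item[(iii)] For every open neighbourhood $\CU$ of $Z(0,0,0)$ there exists $c>0$ such that
$\P(Z_\ell\notin\CU)\le e^{-c/\ell}$ for all sufficiently small $\ell$.
\end{enumerate}
\end{theorem}

Here is the dictionary with the references. The space $\mathscr M$ consists of the periodic
admissible models, with a metric that also controls the linear solution as in
\cite[Prop.~9.8]{Hai14}. The set $\CO$ consists of the data for which the abstract fixed point
problem has a solution up to time $2$. That solution has the form
$\mathcal I(\Xi)+w\one+(\text{terms of positive degree})$, and $\CW$ returns the function $w$. The
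distance between modelled distributions controls that between their $\one$-components, locally
uniformly for $t>0$. The openness of $\CO$ and the continuity of $\CW$ thus express the continuity
of the solution map \cite[Cor.~7.12, Prop.~9.8]{Hai14}, with $m'$ entering the fixed point map as
the coefficient of a linear term. Item (i) is \cite[Prop.~9.10]{Hai14}, together with the fact
that classical solutions are global. Item (ii) is \cite[Prop.~9.5, Thm~10.22]{Hai14}. For the
formulation with the parameters $m'$ and $\ell$, see \cite[Secs~2 and~4]{HW15}. Item (iii) is the
upper bound in the large deviation principle for models \cite[Sec.~4]{HW15}, whose good rate
function vanishes only at $Z(0,0,0)$. It reflects the fact that a component of $Z_\ell$ of degree
$k$ in the noise is $\ell^{k/2}$ times a fixed Banach-valued Gaussian polynomial of degree $k$.

\begin{remark}
Apart from the global existence of classical solutions, Theorem~\ref{t:theory} does not depend on
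the sign of the cubic term. It contains no information about large fields.
\end{remark}

We use the theorem twice. First, take $u_0=\Phi_0$. Our assumption on $\Phi_0$ says that
$(m,Z_1)\in\CO$ almost surely, and then $\Phi=K*\xi+\CW(m,Z_1)$. Since $K-K^{\ell_n}$ is smooth,
(i) and (ii) show that $v_n$ is continuous and that
\begin{equation}\label{e:conv}
\Phi_\delta-K^{\ell_n}*\xi_\delta\to v_n\quad
\text{in probability, locally uniformly on }(0,2]\times\R^3\;.
\end{equation}

Second, we apply it on the fixed torus $\T_{2\pi}$ to the rescaled form of \eqref{e:moll}, namely
\begin{equation}\label{e:rescaled}
\partial_t\Psi_\delta=\Delta\Psi_\delta+\ell^2C^{(\ell\delta)}\Psi_\delta-\Psi_\delta^3
+\sqrt\ell\,\zeta_\delta\;,
\end{equation}
where $\zeta$ is a white noise on $\R\times\T_{2\pi}$.

\begin{lemma}\label{l:stable}
Let $U$ be a smooth solution of $\partial_tU=\Delta U-U^3$ on $[0,2]\times\T_{2\pi}$, let
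$D\subset(0,2]\times\R^3$ be compact, and let $\eta>0$. Let $\Psi_\delta$ solve \eqref{e:rescaled}
with $\Psi_\delta(0)=U(0)$. There exists $c>0$ such that, for all sufficiently small $\ell$, the
following holds on an event $\Omega_\ell(\zeta)$ which is determined by $\zeta$ and has probability
at least $1-e^{-c/\ell}$. As $\delta\to0$, the function $\Psi_\delta-\sqrt\ell\,K*\zeta_\delta$
converges in probability, uniformly on $D$, to a continuous function $w$ with $\sup_D|w-U|<\eta$.
\end{lemma}

\begin{proof}
Write $\ell^2C^{(\ell\delta)}=m_{\ell,\delta}+3\ell C_1^{(\delta)}-9\ell^2C_2^{(\delta)}$. By
\eqref{e:const},
\[
m_\ell:=\lim_{\delta\to0}m_{\ell,\delta}=\ell^2m+3b_1(\ell^2-\ell)-9a_2\ell^2|\log\ell|\;,
\]
which tends to $0$ with $\ell$. Apply Theorem~\ref{t:theory} with $u_0=U(0)$ and with the noise
$\zeta$. Since $\CW(0,Z(0,0,0))=U$, there is an open neighbourhood $\CU$ of $Z(0,0,0)$ such that
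$(m_\ell,Z)\in\CO$ and $\sup_D|\CW(m_\ell,Z)-U|<\eta$ for all $Z\in\CU$ and all small $\ell$. By
(i)--(iii), we can take $\Omega_\ell(\zeta)=\{Z_\ell\in\CU\}$ and $w=\CW(m_\ell,Z_\ell)$.
\end{proof}

\section{Local Bounds for the $\Phi^4_3$ Equation}\label{s:bounds}

It remains to prove Proposition~\ref{p:local}. The damping is used through the existence of one
deterministic solution that is smaller somewhere inside a cylinder than on its parabolic boundary.
For a cylinder $D$, we write $\partial D$ for this boundary, the union of the bottom and the
lateral faces.

\begin{lemma}\label{l:barrier}
There exist a smooth solution $U$ of $\partial_tU=\Delta U-U^3$ on $[0,2]\times\T_{2\pi}$, a
cylinder $D=[T_0,T]\times[-1,1]^3$ with $0<T_0<T\le1$, a non-empty open set $B\subset D$ and
$\eta\in(0,\frac16)$ such that
\[
U\ge1-\eta\quad\text{on }\partial D\;,\qquad U\le1-5\eta\quad\text{on }B\;.
\]
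\end{lemma}

\begin{proof}
Take $U(0,x)=1+\sum_i\sin^4x_i$. By the maximum principle, the solution is global and positive. We
have $U(0,x)>1$ for $|x|=1$, while $U(0,0)=1$ and $\partial_tU(0,0)=-1$. For small $T$ it follows
that $U\ge1$ on $[0,T]\times\{|x|=1\}$ and that $U(T/2,0)=1-6\eta$ for some $\eta\in(0,\frac16)$.
Choose $T_0\in(0,T/2)$ so small that $U(T_0,\cdot)\ge1-\eta$, and let $B$ be a small neighbourhood
of $(T/2,0)$.
\end{proof}

We fix these objects and set
\[
\theta=\frac{1-4\eta}{1-3\eta}\;.
\]
By compactness, there is a finite set $F\subset\R^4$ such that
\begin{equation}\label{e:cover}
\partial D\subset\bigcup_{y\in F}(y+\theta\cdot B)\;.
\end{equation}
Let $R=5+(1-\theta)^{-1}\max_{y\in F}\|y\|$. Choose $n_0$ so large that $R\ell_{n_0}\le\frac14$ and
that Lemma~\ref{l:stable} applies to $U$, $D$, $\eta$ for all $\ell\le\ell_{n_0}$. None of these
choices involves $M$ or $\Phi_0$.

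A \emph{cell} is a pair $Q=(z,n)$ with $z=(t,x)\in\R^4$ and $n\ge n_0$. It comes with the map
$S_Q(y)=z+\ell_n\cdot y$. Let $\zeta^Q$ be the periodic extension of the restriction of
$\ell_n^{5/2}\,\xi\circ S_Q$ to $\R\times[-\pi,\pi)^3$. Since $2\pi\ell_n\le1\le M$, this is a
white noise on $\R\times\T_{2\pi}$. We call $Q$ \emph{good} if
\[
\Omega_{\ell_n}(\zeta^Q)\text{ occurs}\qquad\text{and}\qquad
\ell_n|Y_n|\le\eta\ \text{ on }S_Q(D)\;.
\]
On $D$ one has $\ell_nY_n\circ S_Q=\sqrt{\ell_n}\,G*\zeta^Q$. The smooth Gaussian field
$G*\zeta^Q$ has a law that does not depend on $Q$, and its supremum norm on $D$ has Gaussian tails
by Fernique's theorem. Together with Lemma~\ref{l:stable}, this shows that
\begin{equation}\label{e:good}
\{Q\text{ is good}\}\in\CF(x,\pi\ell_n)\;,\qquad\P(Q\text{ is not good})\le Ce^{-c/\ell_n}\;.
\end{equation}
A good cell passes an upper bound from one scale to the next larger one.

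\begin{lemma}\label{l:step}
Let $Q=(z,n)$ be a cell with $S_Q(D)\subset(0,2]\times\R^3$. Almost surely on the event that $Q$
is good,
\[
\ell_{n+1}v_{n+1}\le1-4\eta\ \text{ on }S_Q(\partial D)\qquad\Longrightarrow\qquad
\ell_nv_n\le1-4\eta\ \text{ on }S_Q(B)\;.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_n$, $S=S_Q$ and $\zeta=\zeta^Q$, and let $\Psi_\delta$ and $w$ be as in
Lemma~\ref{l:stable}. For small $\delta$ we have
$\ell^3\xi_{\ell\delta}\circ S=\sqrt\ell\,\zeta_\delta$ on $\R\times[-2,2]^3$. Consequently, on
$D$, the function $u_\delta=\ell\,\Phi_{\ell\delta}\circ S$ solves the same equation
\eqref{e:rescaled} as $\Psi_\delta$, and
$\ell\,(K^\ell*\xi_{\ell\delta})\circ S=\sqrt\ell\,K*\zeta_\delta$. By \eqref{e:conv} and
Lemma~\ref{l:stable}, there is thus a sequence $\delta\to0$ along which, almost surely on the event
that $Q$ is good,
\[
u_\delta-\Psi_\delta\to\ell v_n\circ S-w\quad\text{uniformly on }D\;.
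\]
If the bound on $v_{n+1}$ holds, then on $\partial D$
\[
\ell v_n\circ S=\big(\theta^{-1}\ell_{n+1}v_{n+1}-\ell Y_n\big)\circ S
\le(1-3\eta)+\eta\le U-\eta<w\;.
\]
As $\partial D$ is compact, $u_\delta\le\Psi_\delta$ on $\partial D$ for all small $\delta$ in the
sequence. The difference $g=u_\delta-\Psi_\delta$ is smooth and solves the linear equation
\[
\partial_tg=\Delta g+\big(\ell^2C^{(\ell\delta)}-u_\delta^2-u_\delta\Psi_\delta
-\Psi_\delta^2\big)g\;,
\]
whose potential is bounded on $D$ for each fixed $\delta$. By the maximum principle, $g\le0$ on
$D$. Letting $\delta\to0$, we obtain $\ell v_n\circ S\le w\le U+\eta$ on $D$, and the right-hand
side is at most $1-4\eta$ on $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Call a cell $Q=(z,k)$ \emph{controlled} if $\ell_kv_k\le1-4\eta$ on $S_Q(B)$. Its \emph{children}
are the cells $(S_Q(y),k+1)$ with $y\in F$. By \eqref{e:cover}, the sets $S_{Q'}(B)$ cover
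$S_Q(\partial D)$ as $Q'$ runs over the children of $Q$. Lemma~\ref{l:step} therefore shows that a
good cell is controlled as soon as all its children are.

Given $x$ and $n\ge n_0$, choose a cell $Q_0=(z_0,n)$ with $(1,x)\in S_{Q_0}(B)$. Let
$\mathcal Q$ be the countable family consisting of $Q_0$ and all its descendants, and let $E^+$ be
the event that some cell of $\mathcal Q$ is not good. Every $(z,k)\in\mathcal Q$ satisfies
\[
\|z-(1,x)\|\le\ell_n+\max_{y\in F}\|y\|\sum_{j\ge n}\ell_j=(R-4)\ell_n\;.
\]
Hence $E^+\in\CF(x,R\ell_n)$ by \eqref{e:good}, and all the sets $S_Q(D)$ with $Q\in\mathcal Q$ lie
in the compact set $\{z:\|z-(1,x)\|\le\frac14\}\subset(0,2]\times\R^3$. The $j$-th generation of
$\mathcal Q$ has at most $|F|^j$ cells, so that
\[
\P(E^+)\le C\sum_{j\ge0}|F|^je^{-c\theta^{-j}/\ell_n}
\le Ce^{-c/\ell_n}\sum_{j\ge0}|F|^je^{-c(\theta^{-j}-1)}\lesssim e^{-c/\ell_n}\;.
\]
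By \eqref{e:base}, there is almost surely a (random) generation all of whose cells are controlled.
Outside $E^+$, backward induction over the generations then shows that $Q_0$ is controlled. In
particular, $v_n(1,x)\le\ell_n^{-1}$.

Finally, $-\Phi$ solves \eqref{e:Phi} with the white noise $-\xi$. The same argument thus gives an
event $E^-\in\CF(x,R\ell_n)$, with the same bound on its probability, outside which
$v_n(1,x)\ge-\ell_n^{-1}$ almost surely. We set $E_n(x)=E^+\cup E^-$.
\end{proof}

\end{document}
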